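# Simple and (Nearly) Work-Efficient Parallel Dynamic Programming with an Adaptive Window

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalized least weight subsequence (GLWS) problem is a basic example of dynamic programming with decision monotonicity. Ding, Gu and Sun (SPAA 2024) solved its convex and concave cases in $O(n\log n)$ work and $O(k\log^2 n)$ span, where $k$ measures the depth of the dependencies among best decisions.

We give a simpler algorithm and proof for both results. The algorithm guesses the values in a window of $m$ states, keeps the $h$ leading guesses that are correct, and sets $m\gets\lfloor m/2\rfloor+2h$. This one rule bounds both the work and the number of rounds. The convex case needs no data structure. The concave case needs one sequential stack insertion per round, and its span improves to $O(k\log n)$.

## 1 Introduction

Many dynamic programming (DP) problems ask for the cheapest way to cut a sequence into pieces. Line breaking and one-dimensional clustering are examples. They are instances of the ***generalized least weight subsequence (GLWS)*** problem, which takes $O(n\log n)$ sequential time by a classic algorithm when the costs are convex or concave [8]. Ding, Gu and Sun [6, Thms. 4.1 and 4.2] matched this work in parallel with $O(k\log^2 n)$ span. The goal of this paper is a short, self-contained proof of these bounds.

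Each round of their Cordon Algorithm finalizes exactly the states that have become ready. The number of such states is unknown, so each round runs a new prefix-doubling search. To support this search, the algorithm keeps a compressed array of best decisions for all remaining states. The array is rebuilt in every round by constructing a tree, flattening it and combining intervals. The concave case also needs a procedure to merge the old and new arrays. Inductive arguments then identify the round of each state with its depth.

Our key idea is that rounds need not match depths. We use a different algorithm, which works in one ***window*** per round and carries the window width over to the next round. The width at least doubles when the whole window is correct, and at most halves otherwise. Thus every success but one can be charged to a failure, and there are fewer than $k$ failures.

This removes the prefix-doubling search, the parallel rebuilding and merging, and the inductions on depth. A convex round consists of a textbook matrix search and a binary search. A concave round is simple because only the last state it finalizes can ever be a best decision. Our results are Thms. 3.1 and 3.2. As in [6], they require only total monotonicity.

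***Related Work.*** Hirschberg and Larmore [10] introduced the least weight subsequence problem. Earlier parallel algorithms either have polynomial work overhead [3, 11] or treat a special case of the concave problem [5]. We take the notion of a cordon and the measures of depth from [6].

The closest ancestor of our loop is Wilber's sequential algorithm [12], extended to GLWS by Eppstein [7] and by Galil and Park [9]. (These papers call our convex case concave.) Wilber guesses a block of values from finalized states, checks the guesses against one another, and advances to the first error. His block can collapse after an error and then needs logarithmically many steps to grow back. Our width rule prevents this. A similar multiplicative feedback rule is used for processor scheduling by Agrawal et al. [2].

Our two subroutines are classic: divide-and-conquer matrix searching [1], and the stack of Galil and Giancarlo [8], whose algorithm also discards a decision that loses at the very next state. We prove everything we use about them.

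## 2 Model and Framework

We use the ***work-span model*** with binary forking [4]. A parallel loop or reduction over $m$ constant-time items takes $O(m)$ work and $O(\log 2m)$ span. All intervals are intervals of integers, and $n\ge2$.

### 2.1 Basic Concepts

Given $D[0]$ and constant-time functions $f$ and $w$, GLWS asks for
$$D[i]=\min_{0\le j<i}\{E[j]+w(j,i)\}\quad(1\le i\le n),\qquad\text{where } E[j]=f(D[j],j).$$
We call $i$ a ***state*** and each $j<i$ a ***decision*** at $i$. One decision ***beats*** another at $i$ if it gives a smaller value of $E[j]+w(j,i)$. Ties follow a fixed rule, either always to the smaller index or always to the larger. The decision that beats all others at $i$ is $\mathit{best}[i]$.

We assume one of the following conditions, for all $j<j'<i<i'$.

- ***Convex:*** if $j'$ beats $j$ at $i$, then $j'$ beats $j$ at $i'$.
- ***Concave:*** if $j$ beats $j'$ at $i$, then $j$ beats $j'$ at $i'$.

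These conditions include the two forms of total monotonicity in [6], with ties going to the larger and the smaller index, respectively. They also hold, under either tie rule, if $w$ satisfies the convex or concave Monge condition. Indeed, those conditions say that $w(j',i)-w(j,i)$ is non-increasing or non-decreasing in $i$, respectively. We assume monotonicity only for the true values $E[j]$, and never for guessed values.

In the convex case, for any fixed set of decisions smaller than $i$, the winner at $i$ still beats all smaller members of the set at later states. So the winner can only move right as $i$ grows. Likewise, $\mathit{best}[\cdot]$ is non-decreasing.

### 2.2 Parallelizing the Sequential Algorithm

Let $\Gamma$ be the sequential $O(n\log n)$ algorithm, with the same tie rule. We use the following definitions from [6]. The ***optimized DAG*** $G_\Gamma$ has an edge $j\to i$ for all $j<i$. The $n$ edges $\mathit{best}[i]\to i$ are ***effective***, and they form the ***perfect DAG*** $G^*_\Gamma$. The ***effective depth*** $\hat d(G)$ is the maximum number of effective edges on a path of $G$.

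An algorithm ***processes*** an edge when it uses the edge to assign a DP value. As for $\Gamma$ itself, comparisons made while searching count only as work. An ***optimal parallelization*** of $\Gamma$ processes $O(n)$ edges, including all effective ones, in $O(n\log n)$ work and $\tilde O(\hat d(G_\Gamma))$ span. It is a ***perfect parallelization*** if its span is also $\tilde O(\hat d(G^*_\Gamma))$.

### 2.3 Our Framework: the Adaptive Window

The algorithm stores a decision $b[i]$ and a value $\tilde D[i]$ for each state. We write $\tilde E[j]=f(\tilde D[j],j)$, with $\tilde D[0]=D[0]$. The states up to a ***cursor*** $c$ are finalized, meaning that their stored decisions and values are correct. The ***cordon*** is
$$s=\min\{i>c:\mathit{best}[i]>c\},$$
or $n+1$ if there is no such state. Since $\mathit{best}[c+1]\le c$, we have $s\ge c+2$.

> **Algorithm 1: Parallel GLWS with an adaptive window**
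>
> 1. $c\gets0$; $m\gets n$
> 2. **while** $c<n$ **do**
> 3. &emsp; $r\gets\min(c+m,\,n)$
> 4. &emsp; **Guess:** for all $i\in(c,r]$, let $b[i]$ be the winner at $i$ among a candidate set $J\subseteq[0,c]$, and set $\tilde D[i]\gets\tilde E[b[i]]+w(b[i],i)$
> 5. &emsp; **Check:** find $h=\min(r,\,s-1)-c$
> 6. &emsp; $c\gets c+h$; $m\gets\lfloor m/2\rfloor+2h$

Sec. 3 specifies $J$ and implements Lines 4 and 5. We call $J$ ***sufficient*** if it contains $\mathit{best}[i]$ whenever $\mathit{best}[i]\le c<i$. If $J$ is sufficient, every guess for a state before $s$ is correct. Line 6 then finalizes $h\ge1$ correct states, so the algorithm is correct by induction on the rounds.

We call a round ***blocked*** if $s\le r$. A round that is neither blocked nor last has $h=m<n$.

**Lemma 2.1.** *The widths $m$ of all rounds sum to at most $6n$. If $B$ rounds are blocked, there are at most $2B+1$ rounds.*

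*Proof.* Let $S$ be the sum of the widths. The first width is $n$ and the values of $h$ sum to $n$. So Line 6 gives $S\le n+S/2+2n$, that is, $S\le6n$.

A blocked round at most halves $m$. A round that is neither blocked nor last starts with $m<n$ and at least doubles $m$. If there were $B+1$ rounds of this second kind, the $(B+1)$-st would start with $m\ge n\cdot2^{B}\cdot2^{-B}=n$, a contradiction. ∎

## 3 Parallel Generalized LWS

We now implement one round for each case, and then bound the number of blocked rounds.

### 3.1 Parallel Convex GLWS

We take $J=[\max(0,c-m),\,c]$.

**Lemma 3.1.** *In every round, $\mathit{best}[i]\ge c-m$ for all $i>c$. Hence $J$ is sufficient.*

*Proof.* This holds initially. Suppose a round that is not last changes $(c,m)$ to $(c',m')$. If it is not blocked, then $c'=c+m$ and $m'\ge2m$, so $c'-m'\le c-m$ and the claim persists. If it is blocked, then $c'+1=s$. Every $i>c'$ then has $\mathit{best}[i]\ge\mathit{best}[s]>c=c'-h\ge c'-m'$. ∎

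***Guessing the Window.*** We use the standard divide-and-conquer search. Find the winner $j$ for the middle state by a parallel reduction over the candidates. Then recurse in parallel on the earlier states with candidates $\le j$, and on the later states with candidates $\ge j$. This is correct because the winner only moves right.

There are $O(\log 2m)$ levels of recursion. Each has at most $m$ calls, whose candidate ranges overlap only at endpoints and so have total size $O(m)$. The search therefore takes $O(m\log 2m)$ work and $O(\log^2 2m)$ span.

***Finding the Cordon.*** Call a state $x\in(c,r]$ ***improvable*** if some $j\in(c,x)$ beats $b[x]$ at $x$ when the guess $\tilde E[j]$ is used in place of $E[j]$.

**Lemma 3.2.** *A state $x\in(c,r]$ is improvable if and only if $x\ge s$.*

*Proof.* If $x<s$, all guesses up to $x$ are correct and $b[x]=\mathit{best}[x]$, so $x$ is not improvable. If $x\ge s$, let $j=\mathit{best}[s]$. Since $c<j<s$, the guess for $j$ is correct. The decision $b[x]\le c$ is smaller than $j$ and loses to $j$ at $s$. By convexity it also loses to $j$ at $x$. ∎

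Testing one state is a reduction over fewer than $m$ decisions. A binary search over $(c,r]$ therefore finds $s$, or shows that $s>r$, in $O(m\log 2m)$ work and $O(\log^2 2m)$ span.

### 3.2 Parallel Concave GLWS

We take $J$ to be the set of all cursors so far, including $0$ and the current $c$.

**Lemma 3.3.** *The set $J$ is sufficient. Moreover, if $s\le n$, then $\mathit{best}[s]=s-1$.*

*Proof.* Suppose $j=\mathit{best}[i]$ for some state $i$. A smaller decision that beat $j$ at $j+1$ would, by concavity, beat it at $i$. Hence $\mathit{best}[j+1]=j$.

If $j$ lay strictly between consecutive cursors $c_1<c_2$, then $j+1\le c_2$ would precede the cordon of $c_1$. This gives $\mathit{best}[j+1]\le c_1<j$, a contradiction. So $J$ is sufficient.

Now take $j=\mathit{best}[s]$, so that $c<j<s$. Then $\mathit{best}[j+1]=j>c$, and the minimality of $s$ forces $j+1=s$. ∎

***Guessing the Window.*** For $i>c$, let $g(i)$ be the winner at $i$ among $J$. We store $g$ as a stack of pairs $(j,e)$, kept in an array, with $e$ increasing from top to bottom. The value $g(i)$ is the $j$ of the topmost pair with $e\ge i$. Initially the stack holds $(0,n)$. One binary search per state performs Line 4 in $O(m\log n)$ work and $O(\log n)$ span.

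When a new cursor $c<n$ joins $J$, we update the stack sequentially. By concavity, once an older decision beats $c$, it does so at all later states. So the states $i$ at which $c$ beats the old $g(i)$ form an interval $(c,p]$, with $p=c$ if it is empty. The update has three steps.

1. Pop the top pair $(j,e)$ as long as $e\le c$ or $c$ beats $j$ at $e$. This removes exactly the pairs with $e\le p$.
2. If the stack is empty, then $p=n$. Otherwise let $(j,e)$ be the top pair. Then $c$ beats $j$ on $(c,p]$, while $j=g(i)$ beats $c$ on $(p,e]$. Find $p$ by binary search.
3. Push $(c,p)$ if $p>c$.

Each round pushes at most one pair, so the update takes $O(\log n)$ amortized time per round.

***Finding the Cordon.*** For each $x\in(c+1,r]$, test whether $x-1$, with its guessed value, beats $b[x]$ at $x$. The test fails for $x<s$, where the guesses are correct. It succeeds at $x=s$ by Lemma 3.3, since the guess for $s-1$ is correct. One reduction thus finds $s$, or shows that $s>r$, in $O(m)$ work and $O(\log n)$ span.

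### 3.3 Theoretical Analysis

We can now state the main results.

**Theorem 3.1.** *Let $k=\hat d(G^*_\Gamma)$. Algorithm 1 solves convex GLWS in $O(n\log n)$ work and $O(k\log^2 n)$ span, and is a perfect parallelization of $\Gamma$.*

**Theorem 3.2.** *Let $k=\hat d(G_\Gamma)$. Algorithm 1 solves concave GLWS in $O(n\log n)$ work and $O(k\log n)$ span, and is an optimal parallelization of $\Gamma$.*

It remains to count the blocked rounds.

**Lemma 3.4.** *With $k$ as in the respective theorem, at most $k-1$ rounds are blocked.*

*Proof.* A blocked round finalizes the interval $(c,s)$, where $s\le n$. These intervals are disjoint for different rounds, and contain neither $0$ nor $n$.

In the convex case, consider the chain $n,\mathit{best}[n],\mathit{best}[\mathit{best}[n]],\dots,0$. It has at most $k$ edges, and hence at most $k-1$ inner states. For a blocked round, let $i$ be the smallest state on the chain with $i\ge s$. Then $c<\mathit{best}[s]\le\mathit{best}[i]<s$. So each blocked round finalizes its own inner state of the chain.

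In the concave case, each blocked round gives its own effective edge $(s-1)\to s$ by Lemma 3.3. These edges and the further effective edge $0\to1$ all lie on the path $0\to1\to\dots\to n$ of $G_\Gamma$, which has at most $k$ effective edges. ∎

*Proof of Thms. 3.1 and 3.2.* The candidate sets are sufficient by Lemmas 3.1 and 3.3, so the algorithm is correct. By Lemmas 2.1 and 3.4, it runs at most $2k-1$ rounds, of total width at most $6n$.

A round of width $m$ takes $O(m\log n)$ work. Its span is $O(\log^2 n)$ in the convex case and $O(\log n)$ in the concave case. The stack updates add $O(k\log n)$ to the work and span of the concave case. Since $k\le n$, summing gives the stated bounds.

Finally, Line 4 processes one edge per state in the window, and so at most $6n$ edges in total. It processes $\mathit{best}[i]\to i$ in the round that finalizes $i$. Since $\hat d(G^*_\Gamma)\le\hat d(G_\Gamma)$, all conditions of Sec. 2.2 hold. ∎

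## 4 Conclusion and Future Work

We showed that one rule for resizing a window gives the parallel GLWS bounds of [6], with a logarithmic factor less span in the concave case. The algorithm for optimal alphabetic trees in [6] uses convex GLWS only as a subroutine, so Algorithm 1 can replace it there. The algorithms of [6] for gap edit distance and for GLWS on trees depend on the internals of the Cordon Algorithm, and we have not treated them. It would be interesting to know whether an adaptive window simplifies those as well.

## References

[1] A. Aggarwal, M. M. Klawe, S. Moran, P. Shor, and R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica* 2:195–208, 1987.

[2] K. Agrawal, Y. He, W.-J. Hsu, and C. E. Leiserson. Adaptive scheduling with parallelism feedback. In *PPoPP*, 2006.

[3] A. Apostolico, M. J. Atallah, L. L. Larmore, and S. McFaddin. Efficient parallel algorithms for string editing and related problems. *SIAM J. Comput.* 19(5), 1990.

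[4] G. E. Blelloch, J. T. Fineman, Y. Gu, and Y. Sun. Optimal parallel algorithms in the binary-forking model. In *SPAA*, 2020.

[5] K.-F. Chan and T.-W. Lam. Finding least-weight subsequences with fewer processors. In *SIGAL International Symposium on Algorithms*, 1990.

[6] X. Ding, Y. Gu, and Y. Sun. Parallel and (nearly) work-efficient dynamic programming. In *SPAA*, 2024. arXiv:2404.16314.

[7] D. Eppstein. Sequence comparison with mixed convex and concave costs. *J. Algorithms* 11(1):85–101, 1990.

[8] Z. Galil and R. Giancarlo. Speeding up dynamic programming with applications to molecular biology. *Theoret. Comput. Sci.* 64(1):107–118, 1989.

[9] Z. Galil and K. Park. A linear-time algorithm for concave one-dimensional dynamic programming. *Inform. Process. Lett.* 33:309–311, 1990.

[10] D. S. Hirschberg and L. L. Larmore. The least weight subsequence problem. *SIAM J. Comput.* 16:628–638, 1987.

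[11] L. L. Larmore and T. M. Przytycka. Constructing Huffman trees in parallel. *SIAM J. Comput.* 24(6), 1995.

[12] R. Wilber. The concave least-weight subsequence problem revisited. *J. Algorithms* 9:418–425, 1988.
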